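\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}_3}
\newcommand{\PU}{\mathrm{PU}_3}
\newcommand{\PGL}{\mathrm{PGL}_3(\C)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Flex}{\operatorname{Flex}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\xf}{\widetilde{\mathcal{X}}_{\mathrm{flex}}}
\newcommand{\pe}{\mathrm{FindFlex}(\epsilon)}

\title{An elementary computation of the Schwarz genus of the flex cover}
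\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Wan that the cover of the space of smooth plane cubics by their flex points has Schwarz genus 8 or 9. The lower bound comes from one cup product, which is evaluated on an explicit torus. We also show that the genus is exactly 8, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

How often must an algorithm branch in order to approximate the roots of a polynomial? Smale \cite{Smale} showed that topology gives a lower bound, and his estimate was sharpened in \cite{Vassiliev,DPS,Arone}. Chen and Wan \cite{CW} asked the same question for the nine flex points of a cubic curve. The purpose of this note is to prove their results by elementary means.

Their problem is the following.
\begin{quote}
$\pe$: from the equation of a smooth cubic in $\CP^2$, compute a point at distance at most $\epsilon$ from one of its flexes.
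\end{quote}
We use the Fubini--Study distance $d([v],[w])=2\arccos|\langle v,w\rangle|$, where $v,w$ are unit vectors. This is the scale on which the flexes of the Fermat cubic are $2\pi/3$ apart, as in \cite[Section 5]{CW}. The \emph{topological complexity} of the problem is the least number of branching nodes in a computation tree that solves it; see Section \ref{sec:alg}.

\begin{thm}\label{thm:tc}
If $\epsilon<\pi/3$, then $\pe$ has topological complexity at least $7$.
\end{thm}

Behind this bound is an invariant of covering spaces due to Schwarz \cite{Schwarz}.

\begin{defn}
Let $E\to Y$ be a cover. Call an open subset of $Y$ \emph{good} if the cover has a continuous section over it. The \emph{Schwarz genus} $g(E/Y)$ is the least number of good sets with union $Y$.
\end{defn}

Let $\x\subset\CP^9$ be the space of smooth plane cubics, and write $\Flex(F)$ for the set of flexes of $F\in\x$. The pairs $(F,p)$ with $p\in\Flex(F)$ form a nine-sheeted cover $\xf\to\x$. The main theorem of \cite{CW} states that $8\le g(\xf/\x)\le 9$, and Conjecture 1.3 there predicts the value $8$. We prove both.

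\begin{thm}\label{thm:main}
$g(\xf/\x)=8$.
\end{thm}

The substance of the theorem of Chen and Wan is the lower bound. Like them, we restrict the cover to an $8$-manifold $M$ parametrizing unitary translates of the Fermat cubic. They then use two Serre spectral sequences, Borel's transgression theorem, and Leary's computation \cite{Leary} of the cohomology ring of a circle extension of $(\Z/3)^2$. We need none of these. We write down three matrix entries whose common zero set in $M$ is a torus. They are sections of flat line bundles, each of which is trivial on any union of two good sets. A central extension provides one more class, which is zero on every good set and nonzero on the torus. So $2+2+2+1=7$ good sets cannot cover $M$.

\begin{remark}[\textbf{Earlier work}]
The manifold $M$, the reduction in Lemma \ref{lem:reduce}, and the idea of dividing by a circle all come from \cite{CW}. There the circle is applied to a free action of a group of order $9$, following a suggestion of van Limbeek. Our addition to the upper bound is that freeness is not needed. Counting a class twice in a cup-length estimate is the category weight of Fadell and Husseini \cite{FH}, adapted to the Schwarz genus by Farber and Grant \cite{FG}. Chen and Gu \cite{CG} treat related problems with the Eilenberg--Moore spectral sequence for $p$-subgroups of $\mathrm{PU}_n$ with $p\nmid n$, which excludes the present case $p=n=3$.

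No result of \cite{CW} is used below. In fact, the cohomology class used there for the lower bound turns out to vanish, so our argument also repairs that proof; see Section \ref{sec:last}. All references to \cite{CW} are to the arXiv version of June 2023.
\end{remark}

\section{Previous results}

This section collects the standard material that we use.

\subsection{General results from topology}\label{sec:top}
The preimage of a good set is good for the pulled-back cover, so pulling back cannot increase the genus. We need four more facts.

\begin{enumerate}
\item[(T1)] If open sets $U_1,\dots,U_k$ cover $Y$ and $\alpha_i\in H^*(Y;\F_3)$ vanishes on $U_i$, then $\alpha_1\cdots\alpha_k=0$. Indeed, $\alpha_i$ lifts to $H^*(Y,U_i)$, so the product lifts to $H^*(Y,Y)=0$.
\item[(T2)] If a section of a complex vector bundle on a closed oriented manifold is transverse to zero, then its zero set, suitably oriented, is Poincar\'e dual to the top Chern class.
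\item[(T3)] A central extension $\Z/3\to\widehat P\to P$ has a class in $H^2(BP;\F_3)$. For a connected manifold $N$, this class pulls back to zero under a map $N\to BP$ if and only if the homomorphism $\pi_1(N)\to P$ lifts to $\widehat P$.
\item[(T4)] If a finite group acts smoothly on a closed manifold, then the manifold has a triangulation on which the group acts simplicially \cite{Illman}.
\end{enumerate}

\subsection{The Hesse pencil and the Hessian group}
Put $\omega=e^{2\pi i/3}$. Every smooth cubic is projectively equivalent to some $x^3+y^3+z^3+\lambda xyz$, and every smooth cubic of this form has the set of flexes
\[
\Phi=\{[1:-\omega^j:0],\ [0:1:-\omega^j],\ [-\omega^j:0:1]\ :\ j=0,1,2\};
\]
see \cite[Section 2]{AD}. Unit vectors $v,w$ representing distinct points of $\Phi$ satisfy
\begin{equation}\label{eq:angle}
|\langle v,w\rangle|=\tfrac12 .
\end{equation}
The matrices
\[
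A=\begin{bmatrix}0&0&1\\1&0&0\\0&1&0\end{bmatrix},\qquad
B=\begin{bmatrix}1&0&0\\0&\omega&0\\0&0&\omega^2\end{bmatrix}
\]
satisfy $BAB^{-1}=\omega A$. They generate the Heisenberg group $P=\{\omega^kA^iB^j\}\subset\SU$ of order $27$, which acts irreducibly on $\C^3$. Its image $K=P/\langle\omega\rangle\cong(\Z/3)^2$ in $\PU$ acts simply transitively on $\Phi$.

The stabilizer $\Gamma$ of $\Phi$ in $\PGL$ is the \emph{Hessian group}. It is finite, since $\Phi$ contains four points in general position. Its preimage in $\mathrm{SL}_3(\C)$ therefore preserves a positive Hermitian form. This preimage contains $P$, so by Schur's lemma the form is a multiple of the standard one. Thus $\Gamma\subset\PU$.

\section{Upper bound for the Schwarz genus}

\begin{thm}\label{thm:upper}
$g(\xf/\x)\le 8$.
\end{thm}

Let $E=\PU\times_\Gamma\Phi$ be the cover of $\PU/\Gamma$ whose fiber over $u\Gamma$ is the set $u\Phi$.

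\begin{lem}\label{lem:reduce}
The cover $\xf\to\x$ is a pullback of $E\to\PU/\Gamma$.
\end{lem}

\begin{proof}
The sets $\Flex(F)$ all lie in the $\PGL$-orbit of $\Phi$ in the variety of nine-point subsets of $\CP^2$. Like any orbit of an algebraic action, this orbit is locally closed, and hence homeomorphic to $\PGL/\Gamma$. So $\Flex(F)=h\Phi$, where $h\Gamma$ depends continuously on $F$. Take the polar decomposition $h=au$, with $a$ positive and $u$ unitary. Since $\Gamma\subset\PU$, both $a\in\PGL$ and $u\Gamma$ depend only on $h\Gamma$. The map $(F,p)\mapsto(u\Gamma,a^{-1}p)$ is a map of covers that is bijective on fibers.
\end{proof}

The next lemma is needed only to pass from $9$ to $8$. The basis in its proof is familiar from the theory of equiangular lines; see \cite{Zhu} for background.

\begin{lem}\label{lem:fix}
An element $\gamma\in\Gamma$ with a repeated eigenvalue fixes a point of $\Phi$.
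\end{lem}

\begin{proof}
Consider the orthogonal projections $\pi_p$ onto the nine lines $p\in\Phi$. By \eqref{eq:angle}, the Gram matrix $(\tr \pi_p\pi_q)$ has $1$ on the diagonal and $1/4$ elsewhere, so it is positive definite. Hence the $\pi_p$ form a basis of the $3\times3$ matrices. Represent $\gamma$ by a unitary matrix. Conjugation by $\gamma$ permutes this basis and has trace $|\tr\gamma|^2$, so $\gamma$ fixes exactly $|\tr\gamma|^2$ points of $\Phi$. If its eigenvalues are $\alpha,\alpha,\beta$, then $|\tr\gamma|=|2\alpha+\beta|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $H\subset\PU$ be the circle $\{\diag(1,1,t):|t|=1\}$. The group $\Gamma$ acts from the right on the closed $7$-manifold $W=H\backslash\PU$. The stabilizer of $Hu$ is $\Gamma\cap u^{-1}Hu$. This group is cyclic, and its generator has a repeated eigenvalue. By Lemma \ref{lem:fix}, it fixes a point of $\Phi$.

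Triangulate $W$ as in (T4). The stabilizer of a simplex $\sigma$ fixes its barycenter, and therefore fixes a point of $\Phi$. Working one orbit of simplices at a time, we can thus choose points $p_\sigma\in\Phi$ with $p_{\sigma\gamma}=\gamma^{-1}p_\sigma$ for all $\gamma\in\Gamma$.

Let $S_\sigma$ be the open star of the barycenter of $\sigma$ in the barycentric subdivision. These stars cover $W$, and distinct simplices of equal dimension have disjoint stars. So the open sets
\[
U_k=\{u\Gamma:\ Hu\in S_\sigma\text{ for some $k$-simplex }\sigma\},\qquad k=0,\dots,7,
\]
cover $\PU/\Gamma$, and $u\Gamma\mapsto up_\sigma$ is a well-defined continuous section of $E$ over $U_k$. Now apply Lemma \ref{lem:reduce}.
\end{proof}

\section{Lower bound for the Schwarz genus}\label{sec:lower}

\begin{thm}\label{thm:lower}
$g(\xf/\x)\ge 8$.
\end{thm}

Let $M=\SU/P=\PU/K$. This is a closed orientable $8$-manifold with fundamental group $P$. In this section, ``good'' refers to the cover $\PU\to M$.

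\begin{prop}\label{prop:key}
There are classes $x_A,x_B,\theta\in H^2(M;\F_3)$ with the following properties.
\begin{enumerate}
\item Both $x_A$ and $x_B$ vanish on any union of two good sets.
\item The class $\theta$ vanishes on any good set.
\item The product $x_A\,x_B^2\,\theta$ is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:key} implies Theorem \ref{thm:lower}]
Suppose that good sets $U_1,\dots,U_7$ cover $M$. Apply (T1) to the classes $x_A,x_B,x_B,\theta$ and the sets $U_1\cup U_2$, $U_3\cup U_4$, $U_5\cup U_6$, $U_7$. This contradicts (3), so
\begin{equation}\label{eq:genusM}
g(\PU\to M)\ge 8 .
\end{equation}
The polynomial $F_0=x^3+y^3+z^3$ is $P$-invariant, so $uP\mapsto F_0\circ u^{-1}$ defines a map $M\to\x$. The curve $F_0\circ u^{-1}$ has the set of flexes $u\Phi$. Fix $p_0\in\Phi$. Since $K$ is simply transitive on $\Phi$, the map $u\mapsto(uK,up_0)$ identifies $\PU\to M$ with the pullback of $\xf\to\x$. The theorem now follows from \eqref{eq:genusM}.
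\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
(1) For $X\in\{A,B\}$, define a character $\chi_X$ of $K$ by $kXk^{-1}=\chi_X(k)X$. Let $L_X$ be the flat line bundle on $M$ whose sections are the functions $f:\PU\to\C$ with $f(uk)=\chi_X(k)f(u)$. Let $x_X$ be $c_1(L_X)$ reduced mod $3$.

If $U$ and $U'$ are good, then $L_X$ has flat trivializations over both. The transition function on $U\cap U'$ is locally constant, so it has a continuous logarithm. A partition of unity writes this logarithm as the difference of a function on $U$ and a function on $U'$. Hence $L_X$ is trivial over $U\cup U'$.

\smallskip
(2) Let $\widehat P=\langle a,z,c\rangle\rtimes\langle b\rangle$, where $\langle a,z,c\rangle\cong(\Z/3)^3$ and the generator $b$ of order $3$ acts by a unipotent Jordan block:
\[
bab^{-1}=az,\qquad bzb^{-1}=zc,\qquad bcb^{-1}=c .
\]
Sending $a,b,z,c$ to $A,B,\omega,1$ makes $\widehat P$ a central extension of $P$ by $\langle c\rangle\cong\Z/3$. Let $\theta$ be the pullback of its class along the classifying map $M\to BP$.

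Each component of a good set lifts to $\PU$, so its fundamental group maps into $\pi_1(\PU)=\langle\omega\rangle\subset P$. This subgroup lifts to $\widehat P$ by $\omega\mapsto z$. By (T3), $\theta$ vanishes on the good set.

\smallskip
(3) Every matrix entry of $uXu^{-1}$ is a section of $L_X$. We consider the section
\[
s(u)=\big((uBu^{-1})_{21},\ (uBu^{-1})_{31},\ (uAu^{-1})_{31}\big),\qquad u\in\SU,
\]
of $L_B\oplus L_B\oplus L_A$. Let $D\subset\SU$ be the diagonal torus, and let
\[
T=D/(D\cap P)=D/\langle B,\omega\rangle
\]
be its image in $M$, which is again a $2$-torus. We claim that $s$ vanishes exactly on $T$, and transversely.

Put $v_j=u^{-1}e_j$, so that $(uXu^{-1})_{ij}=\langle Xv_j,v_i\rangle$. The first two coordinates of $s(u)$ vanish exactly when $v_1$ is an eigenvector of $B$, that is, a multiple of some $e_j$. After multiplying $u$ on the right by a power of $A$, we may assume that $v_1\in\C e_1$. The third coordinate then vanishes exactly when $v_3\perp e_2$, that is, when $u$ is diagonal. So the zero set is $T$.

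Left multiplication by an element of $D$ only rescales the coordinates of $s$, so it suffices to check transversality at $u=1$. There the derivative of $s$ is
\[
\xi\longmapsto\big([\xi,B]_{21},\ [\xi,B]_{31},\ [\xi,A]_{31}\big)
=\big((1-\omega)\xi_{21},\ (1-\omega^2)\xi_{31},\ \xi_{32}-\xi_{21}\big).
\]
It is onto $\C^3$, because the entries of $\xi\in\mathfrak{su}_3$ below the diagonal are arbitrary. This proves the claim, and (T2) gives
\[
\langle x_Ax_B^2\,\theta,[M]\rangle=\pm\langle\theta,[T]\rangle .
\]

Finally, the homomorphism $\pi_1(T)\to P$ has image $\langle B,\omega\rangle$. It cannot lift to $\widehat P$, because $\pi_1(T)$ is abelian while any lifts of $B$ and $\omega$ have commutator $[b,z]=c\ne1$. By (T3), $\theta$ is nonzero in $H^2(T;\F_3)\cong\F_3$. Thus $\langle\theta,[T]\rangle\neq0$.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem \ref{thm:main}.

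\section{Topological complexity of algorithms that find a flex}\label{sec:alg}

An \emph{algorithm} in Smale's sense is a finite rooted tree. The root receives the real and imaginary parts of the coefficients of a smooth cubic form. An internal node either performs rational operations on the real numbers it receives, or branches in two according to whether one of them is $\le0$. Each leaf returns homogeneous coordinates of a point of $\CP^2$. A tree with $k$ leaves has $k-1$ branching nodes.

We follow Smale's argument \cite{Smale}, but apply it only to inputs from $M$. This restriction keeps the flexes a fixed distance apart, since $\PU$, unlike $\PGL$, acts by isometries.

\begin{proof}[Proof of Theorem \ref{thm:tc}]
Suppose that an algorithm with $k$ leaves solves $\pe$ for some $\epsilon<\pi/3$. The coefficients of $F_0\circ u^{-1}$ are continuous functions of $uP\in M$, and we use them as inputs. Let $V\subset M$ be the set of inputs that reach a given leaf. The output is a continuous function on $V$. By \eqref{eq:angle}, the nine points of $u\Phi$ are $2\pi/3$ apart, so exactly one of them is at distance less than $\pi/3$ from the output. This is an open condition, so it defines a continuous section $\tau$ of $\PU\to M$ over $V$.

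We extend $\tau$ to a neighborhood of $V$. Fix a Riemannian metric on $M$. For each $m\in V$, choose $r_m>0$ and a section $\tau_m$ over the open ball $N(m,3r_m)$ that agrees with $\tau$ wherever both are defined. Suppose that $N(m,r_m)$ meets $N(n,r_n)$, with $r_n\le r_m$. Then $N(n,r_n)\subset N(m,3r_m)$. The sections $\tau_m$ and $\tau_n$ agree at $n$, and hence on the connected set $N(n,r_n)$. So the $\tau_m$ glue to a section over $\bigcup_{m\in V}N(m,r_m)$.

Thus $k$ good sets cover $M$. By \eqref{eq:genusM} we have $k\ge8$, so there are at least $7$ branching nodes.
\end{proof}

\section{How do the statements compare with those of Chen and Wan?}\label{sec:last}

The two remarks below play no part in the proofs.

\begin{remark}[\textbf{Why $\theta$ is needed}]
The lower bound in \cite{CW} is deduced from their Proposition 4.2(1), which asserts that $H^7(BK;\F_3)\to H^7(M;\F_3)$ is nonzero. This map is in fact zero. The group $H^1(M;\F_3)=\operatorname{Hom}(P,\F_3)$ comes entirely from $BK$. So if the map were nonzero in degree $7$, then by Poincar\'e duality it would be nonzero in degree $8$. But $K$ acts freely on $\Phi$, and hence on $W$ by Lemma \ref{lem:fix}. Therefore $M\to BK$ factors up to homotopy through the $7$-manifold $W/K$, and the map in degree $8$ is zero.

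The argument in \cite{CW} identifies the kernel of an edge homomorphism with the ideal generated by three Chern classes. This can fail when, as here, those classes do not form a regular sequence. Our proof avoids the difficulty by using the class $\theta$, which is pulled back from $P$ instead of $K$.
\end{remark}

\begin{remark}[\textbf{The scale of the metric}]
For the metric $d/2$ induced by the \emph{unit} sphere $S^5$, the threshold in Theorem \ref{thm:tc} reads $\pi/6$. The constant $\pi/3$ in \cite{CW} has to be understood on the scale $d$, because on the scale $d/2$ two branching nodes suffice for every $\epsilon>\arccos(1/\sqrt3)$, and this number is less than $\pi/3$.

To see this, represent the flexes of $F$ by vectors $(p_{i1},p_{i2},p_{i3})$ with $\max_j|p_{ij}|=1$, and fix $n\ge1$. The resultant of $F$, its Hessian, and $t_1x^n+t_2y^n+t_3z^n$ can be computed without branching, and it is a nonzero multiple of
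\[
Q(t)=\prod_{i=1}^9\big(t_1p_{i1}^n+t_2p_{i2}^n+t_3p_{i3}^n\big).
\]
Let $S_j$ be the sum of the squared moduli of the coefficients in $Q$ of the monomials divisible by $t_j$. Two branchings find an index $j$ with $3S_j\ge S_1+S_2+S_3$, and we output $[e_j]$. There are constants $\delta,C>0$, independent of $F$ and $n$, such that $S_1+S_2+S_3\ge\delta$ (by compactness) and $S_j\le C\max_i|p_{ij}|^{2n}$. So $\max_i|p_{ij}|\ge(\delta/3C)^{1/(2n)}$, which tends to $1$. Each of the nine vectors has length at most $\sqrt3$, so for large $n$ the output is within $\epsilon$ of a flex.
\end{remark}

\end{document}
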